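\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lce}{lce}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\crit}{crit}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cJ}{\mathcal J}

\title{Principalization of Frobenius powers by a substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez, Teixeira and Witt proved that, for $0<t<1$, the test ideal
$\tau(G^t)$ of the generic linear combination $G=\sum z_ig_i$ is generated by
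the Frobenius power $(g_1,\dots,g_m)^{[t]}$. We deduce this directly from the
definition of a Frobenius root as a smallest ideal, by substituting $z_i^N$ for
$z_i$. The proof needs no reduction to local rings, no basis of the ring over
its $q$th powers, no formula for Frobenius roots and no multinomial congruence.
\end{abstract}

\section{The theorem}

Rings are commutative of prime characteristic $p$, unless stated otherwise, and
$q$ denotes a power of $p$. For an ideal $\fa$, the ideal $\fa^{[q]}$ is
generated by the $q$th powers of the elements of $\fa$. More generally, if
$k=\sum_j k_jp^j$ with $0\le k_j<p$, one sets
\[
  \fa^{[k]}=\prod_j\,(\fa^{k_j})^{[p^j]}.
\]
The \emph{Frobenius root} $I^{[1/q]}$ is the smallest ideal $J$ with
$I\subseteq J^{[q]}$. It exists in every $F$-finite regular ring
\cite[\S2.1]{BMS08}. For real $t>0$, the \emph{test ideal} \cite{HY,BMS08} and
the \emph{Frobenius power} \cite[Definition~3.13]{HTW} are the stable values
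\begin{equation}\label{eq:def}
  \tau(\fa^t)=\bigl(\fa^{\lceil tq\rceil}\bigr)^{[1/q]},\qquad
  \fa^{[t]}=\bigl(\fa^{[\lceil tq\rceil]}\bigr)^{[1/q]}\qquad(q\gg0).
\end{equation}
The \emph{$F$-pure threshold} $\fpt(\fa)$ and the \emph{least critical exponent}
$\lce(\fa)$ are the suprema of those $t$ for which $\tau(\fa^t)$, respectively
$\fa^{[t]}$, is the unit ideal.

The main theorem of \cite{HTW} is the principalization theorem, the first
theorem of its introduction. The following statement contains all of its precise
forms, namely Theorem~5.3, Corollary~5.5, Remark~5.6 and Corollary~5.7 of that
paper.

\begin{theorem}[Hern\'andez--Teixeira--Witt]\label{thm:main}
Let $\fa=(g_1,\dots,g_m)$ be an ideal of an $F$-finite regular domain $R$, and
let $z=z_1,\dots,z_m$ be variables. Let $S$ be either $R[z]$ or its localization
$R\otimes_KK(z)$, where $K$ is a subfield of $R$. Put
$G=z_1g_1+\dots+z_mg_m\in S$. Then, for $0<t<1$,
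\[
  \tau(G^t)=\fa^{[t]}S\qquad\text{and}\qquad \tau(G^t)\cap R=\fa^{[t]}.
\]
If $\fa$ is nonzero and proper, then $\fpt(G)=\lce(\fa)$.
\end{theorem}

\paragraph{The known proof.}
The only proof I know of in the literature is the original one; later work such
as \cite{HTW2,Li} builds on \cite{HTW}. That proof computes generators of both
ideals and compares them. Its steps are:
\begin{enumerate}
\item reduce to $t=k/q$, and identify $\tau(G^{k/q})$ with $(G^k)^{[1/q]}$ by
  \cite[Lemma~2.1]{BMS09};
\item reduce to local $R$, using that Frobenius roots commute with localization
  \cite[Lemma~2.7]{BMS08};
\item choose, by Kunz's theorem, a basis of $R$ over $R^q$, and build from it a
  basis of $R[z]$ over $R[z]^q$;
\item find generators of $\fa^{[k]}$ \cite[Proposition~3.5]{HTW} from Dickson's
  congruence for multinomial coefficients \cite{Dickson};
\item expand in the two bases, and apply the formula
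  \cite[Proposition~2.5]{BMS08} for Frobenius roots in each ring;
\item pass to $R\otimes_KK(z)$ by a further localization and contraction
  argument.
\end{enumerate}

\paragraph{What is new.}
We do not compute either root. Instead we observe that, for $k<q$, the
substitution $z_i\mapsto z_i^N$ turns $J=(G^k)^{[1/q]}$ into another ideal whose
$q$th Frobenius power contains $G^k$. By minimality, that ideal contains $J$.
For large $N$ this forces $J$ to be extended from $R$, and the theorem follows.

The complete proof is Section~\ref{sec:proof}. It treats both rings $S$ at once
and uses none of the results cited in the list above. Regularity and
$F$-finiteness serve only to make the definitions \eqref{eq:def} meaningful. The
statement of Lemma~\ref{lem:content} is from \cite{HTW}. Its short proof uses the
digit-by-digit expansion familiar from Fine's proof of Lucas's theorem
\cite{Fine}; a similar expansion occurs in \cite[\S4]{Li}.

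An appendix, not needed for Theorem~\ref{thm:main}, treats the other two theorems
in the introduction of \cite{HTW}.

\section{The proof}\label{sec:proof}

For $f\in R[z]$, let $\cont(f)$ be the ideal of $R$ generated by the coefficients
of $f$. Degrees are taken with respect to $z$. We compare coefficients in two
ways. First, if $\fb$ is an ideal of $R$, then $(R/\fb)[z]$ embeds in $S/\fb S$,
so
\begin{equation}\label{eq:ext}
  f\in\fb S\iff\cont(f)\subseteq\fb;\qquad
  \text{in particular,}\quad \fb S\cap R=\fb.
\end{equation}
Second, for $N\ge1$ let $\sigma_N\colon S\to S$ be the injective $R$-algebra map
$z_i\mapsto z_i^N$. The monomials $z^u$ with $0\le u_i<N$ form a basis of $S$
over $\sigma_N(S)$. (For $S=R\otimes_KK(z)$, this is the usual basis of $K(z)$
over $K(z_1^N,\dots,z_m^N)$, tensored with $R$.) So every ideal $I$ of
$\sigma_N(S)$ satisfies $IS=\bigoplus_u Iz^u$, and hence
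\begin{equation}\label{eq:coef}
  f\in IS\ \text{ and }\ \deg f<N\quad\Longrightarrow\quad\cont(f)\subseteq I.
\end{equation}

\begin{proposition}\label{prop:root}
If $F\in R[z]$ has degree less than $q$, then
$(FS)^{[1/q]}=\cont(F)^{[1/q]}S$.
\end{proposition}

\begin{proof}
Let $J=(FS)^{[1/q]}$. The ideal $J^{[q]}$ contains $F$ and is generated by $q$th
powers, which lie in $\sigma_q(S)$. By \eqref{eq:coef},
$\cont(F)\subseteq J^{[q]}$. Apply $\sigma_N$, which fixes $\cont(F)$, to get
$\cont(F)\subseteq(\sigma_N(J)S)^{[q]}$. Thus $F\in(\sigma_N(J)S)^{[q]}$, and the
minimality of $J$ gives
\[
  J\subseteq\sigma_N(J)S\qquad\text{for every }N\ge1.
\]
Given a polynomial $f\in J$, take $N>\deg f$. Then
$\cont(f)\subseteq\sigma_N(J)$ by \eqref{eq:coef}. As $\sigma_N$ is injective and
fixes $R$, this says $\cont(f)\subseteq J$. Since $J$ is generated by
polynomials, $J=\fj S$ with $\fj=J\cap R$.

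Now for every ideal $\fb$ of $R$, the definition of $J$ and \eqref{eq:ext} give
\[
  \fj\subseteq\fb\iff J\subseteq\fb S\iff F\in\fb^{[q]}S
  \iff\cont(F)\subseteq\fb^{[q]}.
\]
This says that $\fj=\cont(F)^{[1/q]}$.
\end{proof}

\begin{lemma}\label{lem:content}
$\cont(G^k)=\fa^{[k]}$ for every integer $k\ge0$.
\end{lemma}

\begin{proof}
If $k<p$, then $k!$ is a unit, so the multinomial theorem gives
$\cont(G^k)=\fa^k$. Otherwise write $k=d+pl$ with $0\le d<p$, and let
$G^d=\sum a_uz^u$ and $G^l=\sum b_vz^v$. Then $G^k=\sum a_ub_v^pz^{u+pv}$, and
the exponents $u+pv$ are distinct because each $u_i<p$. Hence
$\cont(G^k)=\fa^d\cont(G^l)^{[p]}$, which is $\fa^{[k]}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<t<1$ and $q\gg0$, so that $k=\lceil tq\rceil<q$. Then
\[
  \tau(G^t)=(G^kS)^{[1/q]}=\cont(G^k)^{[1/q]}S
  =(\fa^{[k]})^{[1/q]}S=\fa^{[t]}S,
\]
and $\tau(G^t)\cap R=\fa^{[t]}$ by \eqref{eq:ext}. In particular,
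$\tau(G^t)=S$ if and only if $\fa^{[t]}=R$.

If $\fa$ is proper and $t\ge1$, neither ideal is the unit ideal, because $k\ge q$
implies $\fa^{[k]}\subseteq\fa^{[q]}$ and $G^k\in(\fa S)^{[q]}$. So $\fpt(G)$ and
$\lce(\fa)$ are suprema of the same set.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:root} works for every ring $R$ of
characteristic $p$, whether or not it is Noetherian or has flat Frobenius. It
shows that if the one root $(FS)^{[1/q]}$ exists, then so does
$\cont(F)^{[1/q]}$, and the formula holds. For Frobenius roots as Ohm--Rush
contents, and their base change by means of the relative Frobenius, see
\cite{DEST}.
\end{remark}

\appendix
\section{The two companion theorems}

The arguments here follow the strategy of \cite{HTW}, with two refinements. The
comparison with test ideals is obtained in one step and with the optimal
constant. The theorem on general members is obtained with an explicit exponent
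and without a monomial hypothesis.

\subsection*{Large characteristic}

The next result is \cite[Proposition~3.22]{HTW} with $(m-1)/(p-1)$ improved to
$(m-1)/p$. The proof there spends a separate power of $\fa$ on each base $p$
digit. A single power can be reused for all of them.

\begin{proposition}\label{prop:compare}
If $\fa$ is an ideal with $m$ generators in an $F$-finite regular domain and
$0<t<1$, then
$\tau(\fa^{t+(m-1)/p})\subseteq\fa^{[t]}\subseteq\tau(\fa^t)$.
\end{proposition}

\begin{proof}
Take $q\gg0$, and put $k=\lceil tq\rceil<q$ and $l=(m-1)q/p$. If $p^j<q$, a
product of $l+p^j\ge mp^j$ generators contains some generator at least $p^j$
times. Thus $\fa^l\fa^{p^j}\subseteq\fa^l\fa^{[p^j]}$. Use this $k_j$ times for
each digit $k_j$ of $k$ to get
\[
  \fa^{l+k}\subseteq\fa^l\fa^{[k]}\subseteq\fa^{[k]}\subseteq\fa^k,
\]
and take Frobenius roots.
\end{proof}

The constant is optimal for every $m$ and $p$. Indeed, let
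$\fm=(x_1,\dots,x_m)\subset\mathbb F_p[x_1,\dots,x_m]$ and $\fa=\fm^{[p]}$. Then
$\fa^{[1/p]}\subseteq\fm$. On the other hand, $\tau(\fa^s)\not\subseteq\fm$ for
$s<m/p$, because $(x_1\cdots x_m)^{q-p}$ lies in $\fa^{m(q/p-1)}$ but not in
$\fm^{[q]}$.

Now let $\fa$ be a nonzero proper ideal of $\mathbb Q[x_1,\dots,x_n]$ localized at
the origin. Write $\cJ(\fa^s)$ for its multiplier ideals, $\lct(\fa)$ for its log
canonical threshold, and a subscript $p$ for reduction modulo $p$. As in
\cite{HTW}, we use the theorem of Hara and Yoshida \cite{HY} (see also
\cite[\S3]{MTW}): for each fixed $s>0$, one has $\tau(\fa_p^s)=\cJ(\fa^s)_p$ for
all $p\gg0$.

\begin{corollary}[\cite{HTW}]
For fixed $0<t<1$ and all $p\gg0$,
\[
  \fa_p^{[t]}=\tau(\fa_p^t)=\cJ(\fa^t)_p\qquad\text{and}\qquad
  \lce(\fa_p)\le\fpt(\fa_p)\le\lct(\fa).
\]
If $\lct(\fa)\le1$, then $\lce(\fa_p)$ and $\fpt(\fa_p)$ tend to $\lct(\fa)$ as
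$p\to\infty$.
\end{corollary}

\begin{proof}
Choose $\varepsilon>0$ with $\cJ(\fa^{t+\varepsilon})=\cJ(\fa^t)$. For $p\gg0$,
Proposition~\ref{prop:compare} gives
\[
  \cJ(\fa^t)_p=\tau(\fa_p^{t+\varepsilon})\subseteq\fa_p^{[t]}
  \subseteq\tau(\fa_p^t)=\cJ(\fa^t)_p.
\]
The inequalities follow from $\fa_p^{[k]}\subseteq\fa_p^k$ and from the
Hara--Yoshida theorem at $s=\lct(\fa)$. If $t<\lct(\fa)\le1$, the equalities give
$\lce(\fa_p)\ge t$ for $p\gg0$, which proves the last claim.
\end{proof}

\subsection*{General members}

Let $K$ be any field of characteristic $p$, and let $\fb$ be a proper ideal of
$P=K[x_1,\dots,x_n]$. Degrees now refer to $x$. For $0\ne f\in\sqrt\fb$ and
$0\ne\fa\subseteq\sqrt\fb$, put
\[
  c^{\fb}(f)=\sup\{k/q: f^k\notin\fb^{[q]}\},\qquad
  \crit^{\fb}(\fa)=\sup\{k/q:\fa^{[k]}\not\subseteq\fb^{[q]}\}.
\]
These numbers are finite and do not change when $K$ is extended; we keep the
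superscript $\fb$ for the extended ideal. When $\fb$ is the ideal of a point,
they are the $F$-pure threshold and the least critical exponent at that point.

Fix $d\ge1$ and put $D=\binom{n+d}{n}$. The next lemma is known: see \cite{MTW}
for (a), and \cite[\S3]{BMS08} for the dimension count behind (b). We include a
direct proof.

\begin{lemma}\label{lem:denom}
Let $0\ne f\in\sqrt\fb$ have degree at most $d$, and let $c=c^\fb(f)$. Then
\textup{(a)} $f^k\in\fb^{[q]}$ if and only if $k/q\ge c$, and
\textup{(b)} $c$ is rational with denominator less than $p^D$.
\end{lemma}

\begin{proof}
We may assume that $K$ is perfect. For a power $Q$ of $p$, each $h\in P$ is
uniquely $\sum h_u^Qx^u$, with $0\le u_i<Q$. Call the $h_u$ the $Q$-components of
$h$. They have degree at most $(\deg h)/Q$, they are additive in $h$, and those of
$a^Qh$ are the $ah_u$. So, for any ideal $I$, we have $h\in I^{[Q]}$ if and only
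if all $h_u$ lie in $I$.

(a) In particular, $h^Q\in I^{[Q]}$ if and only if $h\in I$. Hence the condition
$f^k\in\fb^{[q]}$ depends only on $k/q$, and it persists as $k/q$ increases. This
proves (a) for $k/q\ne c$. If $k/q=c$, take $Q>d$. Then
$(f^k)^Qf\in(\fb^{[q]})^{[Q]}$, and some $Q$-component of $f$ is a nonzero
constant. So $f^k\in\fb^{[q]}$.

(b) For $0\le s<1$, let $W(s)$ be the $K$-span of the $Q$-components of $f^k$,
over all pairs $(k,Q)$ with $s\le k/Q\le1$. These are nested nonzero spaces of
polynomials of degree at most $d$, so at most $D$ of them are distinct. Write
$p^ec=n_e+s_e$ with $n_e$ an integer and $0\le s_e<1$. By (a),
$f^{n_eQ+k}\in\fb^{[p^eQ]}$ if and only if $k/Q\ge s_e$. Therefore
\[
  f^{n_e}W(s)\subseteq\fb^{[p^e]}\iff s\ge s_e.
\]
Choose $0\le i<j\le D$ with $W(s_i)=W(s_j)$. The equivalence, for $e=i$ and
$e=j$, gives $s_i=s_j$. So $(p^j-p^i)c$ is an integer.
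\end{proof}

The following contains \cite[Theorem~5.14 and Corollary~5.15]{HTW}, where $\fb$
is assumed to be a monomial ideal.

\begin{theorem}
Let $\fa\subseteq\sqrt\fb$ be generated by nonzero polynomials $g_1,\dots,g_m$ of
degree at most $d$. Put $\lambda=\crit^\fb(\fa)$, $q=p^{2D}$ and
$k=\lceil\lambda q\rceil-1$. Let $L\supseteq K$ be a field, and let
$\gamma\in L^m$ be such that $g=\sum\gamma_ig_i\ne0$. Then
$c^\fb(g)\le\lambda$, with equality if and only if $g^k\notin\fb^{[q]}L[x]$. This
condition on $\gamma$ defines a nonempty open subscheme of $\mathbb A^m_K$, which
has $K$-points if $K$ is infinite.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:content} and \eqref{eq:ext} hold over any ring of characteristic
$p$. They show that $\lambda=c^\fb(G)$ for $G=\sum z_ig_i\in K(z)[x]$. By
Lemma~\ref{lem:denom}, both $\lambda$ and $c^\fb(g)$ are positive rationals with
denominators less than $p^D$. So they are equal or differ by more than $1/q$.
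Also $c^\fb(g)\le\lambda$, since $g^l\in\fa^{[l]}L[x]$ for all $l$. As
$\lambda-1/q\le k/q<\lambda$, equality holds exactly when $c^\fb(g)>k/q$, that is,
when $g^k\notin\fb^{[q]}L[x]$.

Finally, expand the image of $G^k$ in $(P/\fb^{[q]})\otimes_KK[z]$ in a $K$-basis
of $P/\fb^{[q]}$. Its coordinates are polynomials in $K[z]$, not all zero because
$k/q<\lambda$. The condition says that they do not all vanish at $\gamma$.
\end{proof}

\end{document}
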